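\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\tX}{{\widetilde X}}
\newcommand{\tY}{{\widetilde Y}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

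\begin{document}

\title[Summands of theta divisors in arbitrary characteristic]{Summands of theta divisors and the Schottky Problem in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of any characteristic, we show that an irreducible theta divisor with a curve summand is the theta divisor of a Jacobian. Over $\C$ this is a theorem of Schreieder. More generally, if $\Theta=X+Y$ and the addition map is separable, then $X$ and $Y$ are normal generic vanishing subvarieties of minimal class. Separability is automatic for curve summands and on ordinary abelian varieties. As an application, we find in every characteristic the irreducible theta divisors that are dominated by a product of curves.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we characterize Jacobians in arbitrary characteristic by the additive structure of their theta divisors. We work over an algebraically closed field $k$ of characteristic $p\geq 0$. Throughout, $(A,\Theta)$ is a ppav (principally polarized abelian variety) of dimension $g\geq 3$ whose theta divisor $\Theta$ is irreducible.

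\subsection{Curve summands}
The theta divisor of the Jacobian of a smooth curve $C$ is the image $W_{g-1}(C)$ of the symmetric product $C^{(g-1)}$, and so it equals $W_1(C)+W_{g-2}(C)$. Schreieder \cite[Thm.\ 1]{S1} proved that over $\C$ no other irreducible theta divisor has a curve summand. His criterion is used in work on generic vanishing subschemes \cite{CMPS} and on the $\Gamma_{00}$ conjecture \cite{GS}. We remove the hypothesis on the ground field.

\begin{theorem}\label{thm:curve}
Let $k$ have any characteristic. Assume that $\Theta=C+Y$, where $C\subseteq A$ is a curve and $Y\subseteq A$ is a subvariety. Then $C$ is smooth, $(A,\Theta)$ is its Jacobian, and under this identification $C$ and $Y$ are translates of $W_1(C)$ and $W_{g-2}(C)$.
\end{theorem}

The theorem includes $p=2$ and supersingular abelian varieties, and it has no separability hypothesis.

Positive characteristic is mentioned in \cite[Sec.\ 4]{S1} as a possible further use of one step of the proof given there. That proof depends on the rationality of the singularities of $\Theta$, due to Ein--Lazarsfeld \cite{EL}, and on the generic finiteness of the Gauss map. Hacon--Patakfalvi \cite{HP2} obtained an analogue of the first fact for abelian varieties without supersingular factors. Our proof of Theorem \ref{thm:curve} follows a different route.

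\subsection{Summands of any dimension}
A coherent sheaf $\mathcal F$ on $A$ is called a GV-sheaf if, for each $i$, the set of $P\in\Pic^0(A)$ with $H^i(A,\mathcal F\otimes P)\neq0$ has codimension at least $i$. We deduce Theorem \ref{thm:curve} from the next result.

\begin{theorem}\label{thm:main}
Let $k$ have any characteristic, and let $\Theta=X+Y$ for subvarieties $X,Y\subseteq A$ of dimensions $a,b\geq1$. Then $a+b=g-1$. If the addition map $X\times Y\to\Theta$ is separable, then:
\begin{enumerate}
\item $X$ and $Y$ are normal and Cohen--Macaulay;
\item $\cI_X(\Theta)$ and $\cI_Y(\Theta)$ are GV-sheaves, and
\[
X=\{x\in A\mid x+Y\subseteq\Theta\},\qquad Y=\{y\in A\mid X+y\subseteq\Theta\};
\]
\item the addition map has degree $\binom{g-1}{a}$, and
\[
[X]=\frac{[\Theta]^{g-a}}{(g-a)!},\qquad [Y]=\frac{[\Theta]^{g-b}}{(g-b)!}.
\]
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:sep}
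Let $p>0$. The addition map in Theorem \ref{thm:main} is separable in each of the following cases:
\begin{enumerate}
\item $X$ or $Y$ is a curve;
\item the Gauss map $\Theta\dashrightarrow\CP^{g-1}$ is dominant;
\item $\dim_k\Hom(\alpha_p,A)\leq1$, for instance if $A$ is ordinary.
\end{enumerate}
\end{proposition}

Pareschi and Popa \cite{PP} conjectured over $\C$ that decompositions $\Theta=X+Y$ occur only on Jacobians of curves and on intermediate Jacobians of cubic threefolds. Their generic vanishing conjecture predicts the same list for nondegenerate subvarieties $X$ with $1\leq\dim X\leq g-2$ such that $\cI_X(\Theta)$ is a GV-sheaf. Over $\C$, Schreieder \cite{S2} showed that summands are nondegenerate and that the addition map has degree at least $\binom{g-1}{a}$, and Kr\"amer \cite{Kr} determined the summands in the two known families. The generic vanishing conjecture over $\C$ is treated in \cite{PP,CMPS,Ch}, and a proof in general is announced in the revised version of \cite{MP}. We use none of these classification results.

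Theorem \ref{thm:main} reduces the first conjecture to the second for separable decompositions, in every characteristic. Theorem \ref{thm:curve} settles the first conjecture in every characteristic for curve summands, and hence for $g\leq4$. We do not prove the whole conjecture for $p>0$. We do not classify the subvarieties in Theorem \ref{thm:main} when $a,b\geq2$, and we do not exclude inseparable decompositions outside the cases of Proposition \ref{prop:sep}.

\subsection{The DPC Problem}
A variety is DPC if it receives a dominant rational map from a product of curves. Schoen \cite[Sec.\ 7.4]{Sch} raised the question of whether theta divisors can fail to be DPC, and \cite{S1} answers it over $\C$. For $p>0$ the dominating map may be inseparable, but this produces no new examples.

\begin{corollary}\label{cor:DPC}
In any characteristic, $\Theta$ is DPC precisely when $(A,\Theta)$ is the Jacobian of a smooth curve. In particular, for every prime $p$ and every $g\geq4$, there are $g$-dimensional ppavs over $\overline{\mathbb F}_p$ whose theta divisor is irreducible and not DPC.
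\end{corollary}

\subsection{Method of proofs}
Ran \cite{R} and Schreieder \cite{S2} studied sums of subvarieties through the trace of differential forms under the addition map. We twist the trace and the pullback of top forms by all $P\in\Pic^0(A)$. This gives maps in both directions between the Fourier--Mukai transform of the dualizing complex of $X$ and a twisted dual of that of $Y$. Their composition is an endomorphism of a simple object, hence a scalar $\lambda$. (Simplicity of a Pontryagin product is used in a similar spirit in \cite{MP}.) Theorem \ref{thm:main} follows once $\lambda\neq0$.

The nonvanishing is immediate if $p$ does not divide the degree of the addition map, but this condition can fail even for Jacobians. We prove it in general with the generic vanishing theory of Cartier modules, due to Hacon--Patakfalvi \cite{HP1,HP2} and Baudin \cite{B}. The same theory gives our replacement for the theorem of Ein--Lazarsfeld. As in \cite{S1}, Matsusaka's criterion is the last step towards Theorem \ref{thm:curve}.

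\subsection{Conventions}
Varieties are integral and subvarieties are closed. Cycle classes are taken in $\ell$-adic cohomology with $\ell\neq p$, and Tate twists are omitted. We trivialize $\omega_A$ and translate $\Theta$ so that it is symmetric. Tensor products and duals $(-)^\vee$ of complexes are derived.

Let $m:A\times A\to A$ be the addition. We identify $\hat A=\Pic^0(A)$ with $A$ so that the Poincar\'e bundle is $\cP=\OO(m^*\Theta-\pr_1^*\Theta-\pr_2^*\Theta)$. Its restriction to $A\times x$ is denoted by $P_x$. Thus $\OO_A(\Theta)\otimes P_x$ has one section up to scalars, with divisor $\Theta-x$.

Put $\Phi(M)=R\pr_{2*}(\pr_1^*M\otimes\cP)$ and $M*N=Rm_*(M\boxtimes N)$. By \cite{Mk}, $\Phi$ is an equivalence $D^b(A)\to D^b(\hat A)$ with
\[
\Phi(M*N)\simeq\Phi(M)\otimes\Phi(N),\qquad \Phi(\OO_A)\simeq k(0)[-g],
\]
and $L:=\Phi(\OO_A(\Theta))$ is a line bundle. The sequence
\begin{equation}\label{eq:res}
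0\to\OO_A\to\OO_A(\Theta)\to\omega_\Theta\to0
\end{equation}
shows that $L\to\Phi(\omega_\Theta)$ is an isomorphism over $U:=\hat A\setminus\{0\}$.

\section{Dimensions of sums}
For related statements see \cite[Lem.\ 4.1]{JL} over $\C$ and \cite{DM} over any field. We give a direct proof of what we need.

\begin{lemma}\label{lem:sum}
Let $Z,T\subseteq A$ be subvarieties.
\begin{enumerate}
\item For each integer $n\neq0$, we have $\dim(Z+[n]T)=\dim(Z+T)$.
\item If $D=Z+T$ is an ample divisor, then $\dim Z+\dim T=g-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dimension of $Z+T$ is the largest $j$ with $m^*[\Theta]^j\cdot[Z\times T]\neq0$. Since the class of $[n]T$ is a positive multiple of $[T]$, this gives (1).

Suppose that (2) fails. Then all fibres of $Z\times T\to D$ have positive dimension, and they embed into $Z$. So we may replace $Z$ by a suitable component of an ample hypersurface section without changing $D$. In this way we reduce to the case $\dim Z+\dim T=g$. Let $\Gamma$ be the nonzero effective $1$-cycle obtained by projecting a general fibre to $Z$.

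Under the Pontryagin product, the homology of $A$ is the exterior algebra on $H_1(A,\Q_\ell)$. Cap product with $\gamma\in H^1(A,\Q_\ell)$ is the contraction $\iota_\gamma$. For $\gamma,\gamma'\in H^1(A,\Q_\ell)$,
\[
\iota_\gamma[Z]\wedge[T]=0,\qquad
\iota_{\gamma'}\iota_\gamma[Z]\wedge[T]=(\iota_{\gamma'}\iota_\gamma[\Gamma])\cdot[D].
\]
Indeed, both left hand sides are pushed forward from $Z\times T$. They therefore come from $H_{2g-1}(D)=0$ and $H_{2g-2}(D)=\Q_\ell[D]$ respectively, and the coefficient of $[D]$ is computed on a general fibre.

Let $e_i$ and $\gamma_i$ be dual bases of $H_1$ and $H^1$. The operator $\sum_ie_i\wedge\iota_{\gamma_i}$ is multiplication by $j$ on $H_j$. Hence
\[
\iota_\gamma[\Gamma]\wedge[D]=\sum_ie_i\wedge\iota_{\gamma_i}\iota_\gamma[Z]\wedge[T]
=(2\dim Z-1)\,\iota_\gamma[Z]\wedge[T]=0 .
\]
Taking $\gamma=\gamma_i$, multiplying by $e_i$ and summing, we get $[\Gamma]\wedge[D]=0$. But $[\Gamma]\wedge[D]=(\Gamma\cdot D)[A]$, which is nonzero because $D$ is ample.
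\end{proof}

\section{A substitute for Ein--Lazarsfeld's Theorem}\label{sec:cartier}
In this section $p>0$. Its aim is Proposition \ref{prop:sub}.

Let $F$ be the absolute Frobenius. A Cartier module is a coherent sheaf $M$ with a map $\kappa:F_*M\to M$. It is nilpotent if some iterate $F^e_*M\to M$ is zero. The dualizing sheaf of a projective variety is a Cartier module via the trace of $F$, which is the Cartier operator on the smooth locus. Proper direct images of Cartier modules are Cartier modules, and trace maps respect these structures. The map
\[
F_*(\omega_A(\Theta))\subseteq F_*(\omega_A(p\Theta))\to\omega_A(\Theta)
\]
makes (\ref{eq:res}) a sequence of Cartier modules.

Let $V:\hat A\to\hat A$ be the absolute Verschiebung. It is finite and flat, and $\Phi(F_*M)\simeq V^*\Phi(M)$. A $V$-module is a coherent sheaf $N$ on $\hat A$ with a map $N\to V^*N$; nilpotence is defined as before. For a Cartier module $M$ on $A$, the complex $\Phi(M)^\vee$ lies in degrees $\leq0$, and its cohomology sheaves are $V$-modules. We put
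\[
E(M):=\mathcal H^0(\Phi(M)^\vee),\qquad E_\infty(M):=\varinjlim_e V^{e*}E(M).
\]
The fibre of $E(M)$ at $x$ is $H^0(A,M\otimes P_x)^\vee$. The next theorem is \cite[Cor.\ 3.1.4]{HP1} together with \cite[Thm.\ 3.2.1]{B}. The transform used there differs from $\Phi(-)^\vee$ only by $[-1]^*$.

\begin{theorem}[Hacon--Patakfalvi, Baudin]\label{thm:HPB}
For a Cartier module $M$ on $A$ and $i\neq0$, the $V$-module $\mathcal H^i(\Phi(M)^\vee)$ is nilpotent. The functor $E$ induces an anti-equivalence from the category of Cartier modules modulo nilpotent ones to the category of $V$-modules modulo nilpotent ones.
\end{theorem}

We use three consequences.
\begin{itemize}
\item[(E1)] The contravariant functor $E_\infty$ is exact, and $E_\infty(M)=0$ only if $M$ is nilpotent.
\item[(E2)] If $N$ is a quotient $V$-module of $E(M)$, then there is a Cartier submodule $M'\subseteq M$ with $E_\infty(M')=\varinjlim V^{e*}N$, as quotients of $E_\infty(M)$.
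\item[(E3)] For a coherent sheaf $G$ on $\hat A$,
\[
\Ext^i(G,E_\infty(M))\simeq\varinjlim_e H^{g-i}\bigl(A\times\hat A,(F^e_*M\boxtimes G)\otimes\cP\bigr)^\vee .
\]
\end{itemize}
For (E2), note that a subobject in a Serre quotient category is represented by a subobject in the original category. For (E3), the left hand side equals $\varinjlim\Ext^i(G,\Phi(F^e_*M)^\vee)$ by the first part of the theorem, and one applies Serre duality on $\hat A$.

The following lemma refines the vanishing behind Theorem \ref{thm:HPB} by keeping track of supports.

\begin{lemma}\label{lem:van}
Let $M$ be a Cartier module on $A$ with support $Z$, and let $G$ be a coherent sheaf on $\hat A=A$ with support $T$. Then $\Ext^i(G,E_\infty(M))=0$ for $i<g-\dim(Z+T)$.
\end{lemma}

\begin{proof}
By (E3), it suffices to show that $(F^e_*M\boxtimes G)\otimes\cP$ has no cohomology in degrees above $\dim(Z+T)$ when $e\gg0$.

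Choose $n>0$ prime to $p$ such that $G(n\Theta)$ has a left resolution whose first $g+1$ terms are sums of line bundles $\OO(j\Theta)$ with $j\geq0$. Since $[n]\times\id$ is \'etale of degree prime to $p$, we may prove the vanishing after pulling back along this map. Put $M'=[n]^*M$ and $\delta(x,y)=x-y$. We have $[n]^*F^e_*M=F^e_*M'$ and $\cP\simeq\OO(\pr_1^*\Theta+\pr_2^*\Theta-\delta^*\Theta)$. So the pullback is
\[
\mathcal F_e\otimes\delta^*\OO(-n\Theta),\qquad\text{where }\ \mathcal F_e=(F^e_*M')(n\Theta)\boxtimes G(n\Theta).
\]

For $j\geq0$, the sheaf $(F^e_*M')(n\Theta)\boxtimes\OO(j\Theta)$ is flat over $A$ via $\delta$. Its cohomology on a fibre is $H^*(A,M'\otimes N^{p^e})$, for a line bundle $N$ numerically equivalent to $(n+j)\Theta$. By Fujita's vanishing theorem \cite{F}, the higher cohomology vanishes for $e\gg0$, uniformly in $j$ and in the fibre. The fibres of $\delta$ have dimension $g$, so the resolution gives $R^i\delta_*\mathcal F_e=0$ for $i>0$ and $e\gg0$.

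The cohomology in question is thus that of $(\delta_*\mathcal F_e)(-n\Theta)$. This sheaf is supported on $[n]^{-1}Z-T$, which is finite over $Z-[n]T$. Lemma \ref{lem:sum}(1) concludes the proof.
\end{proof}

The surjectivity in the next lemma says that $(A,\Theta)$ is $F$-pure; compare \cite{H}.

\begin{lemma}\label{lem:pure}
The map $\kappa:F_*\OO_A(\Theta)\to\OO_A(\Theta)$ is surjective, and $\rho:=\Phi(\kappa):V^*L\to L$ is nonzero. Let $\cI$ be an ideal such that $\cI(\Theta)$ is a Cartier submodule. Then so is $\cI_Z(\Theta)$, for every irreducible component $Z$ of the zero set of $\cI$.
\end{lemma}

\begin{proof}
As $\kappa\neq0$ and $\Phi$ is an equivalence, $\rho$ is a nonzero map of line bundles. So for general $x$, the section of $\OO_A(\Theta)\otimes P_x$ lies in the image of $\kappa\otimes P_x$. These sections have no common zero, and hence $\kappa$ is surjective.

Now work locally, trivialize $\OO_A(\Theta)$ and choose $c$ with $\kappa(c)=1$. If $h^p\in\cI$, then $h=\kappa(ch^p)\in\cI$. Thus $\cI$ is radical, and each of its minimal primes has the form $(\cI:h)$. If $h'\in(\cI:h)$, then $h\kappa(h')=\kappa(h^ph')\in\cI$, as required.
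\end{proof}

\begin{lemma}\label{lem:top}
Let $Z\subseteq A$ be a subvariety of dimension $n>0$, and let $B$ be the abelian subvariety generated by $Z-Z$. Let $Q$ be a line bundle on $Z$ with a surjection $\kappa:F_*Q\to Q$. Then the points $x$ with $H^n(Z,Q\otimes P_x)\neq0$ lie in a closed subgroup of $\hat A$ of dimension at most $g-\dim B$.
\end{lemma}

\begin{proof}
Let $P$ be a line bundle on $Z$ and $s:Q\otimes P\to\omega_Z$ a map. By duality for $F$, the composition
\[
F_*(Q\otimes P^p)=F_*Q\otimes P\xrightarrow{\ \kappa\ }Q\otimes P\xrightarrow{\ s\ }\omega_Z
\]
corresponds to a map $s':Q\otimes P^p\to\omega_Z$, which is nonzero if $s$ is. The construction also applies at the generic point, where $(us)'=u^ps'$ for any rational section $u$ of a line bundle.

Let $P=P_x|_Z$ with $H^n(Z,Q\otimes P)\neq0$. By duality there is a nonzero $s$ as above. Write $s'=us$, with $u$ a nonzero rational section of $P^{1-p}$. Iterating, we find that
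\[
u^{1+p+\dots+p^{j-1}}s:Q\otimes P^{p^j}\to\omega_Z
\]
is regular for all $j$. Since $\omega_Z$ is coherent, $u$ has no poles on the normalization $\widetilde Z$. A numerically trivial line bundle with a nonzero section is trivial. So $x$ lies in the closed subgroup
\[
H=\{x\in\hat A\mid P_x^{p-1}\text{ is trivial on }\widetilde Z\}.
\]
Choose finitely many smooth projective curves $\Gamma_i\to\widetilde Z$ such that $\prod J(\Gamma_i)\to A$ has image $B$. The kernel of the dual homomorphism has dimension $g-\dim B$ and contains $[p-1]H$.
\end{proof}

\begin{proposition}\label{prop:sub}
Let $\cJ\subseteq\omega_\Theta$ be a nonzero Cartier submodule.
\begin{enumerate}
\item The quotient $\omega_\Theta/\cJ$ has finite support.
\item The map $E(\omega_\Theta)\to E_\infty(\cJ)$ is nonzero on the stalk at some point of codimension $\leq1$ in $\hat A$.
\end{enumerate}
\end{proposition}

\begin{proof}
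The preimage of $\cJ$ under (\ref{eq:res}) is a Cartier submodule $\cI(\Theta)$, where $\cI$ defines a proper closed subscheme of $\Theta$.

\textbf{Step 1.} Let $Z\subsetneq\Theta$ be a nonempty closed subscheme such that $\cI_Z(\Theta)$ is a Cartier submodule, and put $Q=\OO_Z(\Theta)$. Let $G$ be the image of $L^\vee=E(\OO_A(\Theta))$ in $E_\infty(\cI_Z(\Theta))$. We claim that there are a subvariety $T\subseteq\supp G$ and a coherent $\OO_T$-module $G'$ such that $Z+T=\Theta$ as sets and $\Ext^1(G',E_\infty(Q))\neq0$.

By (E1) there is an exact sequence
\[
0\to E_\infty(Q)\to\varinjlim V^{e*}L^\vee\to E_\infty(\cI_Z(\Theta))\to0 .
\]
The last term is nonzero, since $\cI_Z(\Theta)$ contains $\omega_A$ and so is not nilpotent. If $L^\vee$ mapped to zero in it, so would every $V^{e*}L^\vee$. Hence $G\neq0$. Moreover,
\[
\supp G\subseteq\supp E(\cI_Z(\Theta))\subseteq\{x\mid Z+x\subseteq\Theta\}\neq\hat A .
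\]
Let $T$ be a component of $\supp G$, and let $G'\neq0$ be the subsheaf of $G$ annihilated by $\cI_T$. The middle term of the sequence is torsion-free, so the inclusion of $G'$ in the last term does not lift. Thus $\Ext^1(G',E_\infty(Q))\neq0$. Lemma \ref{lem:van} gives $\dim(Z+T)\geq g-1$, and so $Z+T=\Theta$.

\textbf{Step 2.} Assertion (1) holds.

Suppose that the zero set of $\cI$ has a component $Z$ of dimension $n>0$. By Lemma \ref{lem:pure}, step 1 applies to $Z$. By Lemma \ref{lem:sum}(2), $\dim T=g-1-n>0$. By (E3), there is an $e$ with
\[
H^{g-1}\bigl(Z\times T,(F^e_*Q\boxtimes G')\otimes\cP\bigr)\neq0 .
\]
Here $g-1=\dim(Z\times T)$, so the $n$-th direct image of this sheaf on $T$ has support $T$. Base change in top degree gives
\[
H^n(Z,Q\otimes P_t^{p^e})=H^n(Z,F^e_*Q\otimes P_t)\neq0\qquad\text{for all }t\in T .
\]
By Lemmas \ref{lem:pure} and \ref{lem:top}, $Z$ and $T$ lie in cosets of abelian subvarieties whose dimensions add up to at most $g$. As $\dim Z+\dim T=g-1$, one of them fills its coset. Then $\Theta=Z+T$ is invariant under a nonzero abelian subvariety, which contradicts its ampleness.

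\textbf{Step 3.} Assertion (2) holds.

Since $E(\omega_\Theta)=L^\vee$ over $U$, it is enough to see that the image of $L^\vee$ in $E_\infty(\cI(\Theta))$ has support of codimension $\leq1$. If $\cI=\OO_A$, this follows from $\rho\neq0$. Otherwise we apply step 1 to the finite scheme $Z$ defined by $\cI$, and $Z+T=\Theta$ forces $\dim T=g-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
Let $p\geq0$ and $\Theta=X+Y$ as in Theorem \ref{thm:main}. Lemma \ref{lem:sum}(2) gives $a+b=g-1$. Let $\tX$ and $\tY$ be the normalizations, and assume that the addition map
\[
f:\tX\times\tY\to\Theta
\]
is separable. Sheaves on $\tX$ and $\tY$ are regarded as sheaves on $A$ by direct image.

\begin{lemma}\label{lem:pull}
Pullback of rational top forms defines an injection
\[
f^*:\omega_\Theta\to f_*(\omega_\tX\boxtimes\omega_\tY).
\]
For $p>0$ it is a morphism of Cartier modules.
\end{lemma}

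\begin{proof}
As $f$ is generically \'etale, pullback of rational forms is injective and commutes with the Cartier operator. We have to show that local sections of $\omega_\Theta$ pull back to regular forms. This can be checked in codimension one, because $\omega_\tX\boxtimes\omega_\tY$ is the canonical sheaf of a normal variety.

If $p=0$, sections of $\omega_\Theta$ are regular on a resolution of $\Theta$ by \cite{EL}. The same holds if $g=3$: then $(A,\Theta)$ is the Jacobian of a smooth curve \cite{OU}, whose symmetric square is a rational resolution of $\Theta$ by \cite{Ke}. In both cases the rational map from $\tX\times\tY$ to the resolution is defined in codimension one, and we are done.

Let $p>0$ and $g\geq4$. The sections with regular pullback form a nonzero Cartier submodule of $\omega_\Theta$. By Proposition \ref{prop:sub}(1), poles can occur only along finitely many fibres of $f$. A fibre has dimension at most $\min(a,b)$, hence codimension at least $\max(a,b)\geq2$. So there are no poles.
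\end{proof}

Consider the shifted dualizing complexes and their transforms
\[
K_X=\OO_\tX^\vee[g-a],\quad K_Y=\OO_\tY^\vee[g-b],\quad \cA=\Phi(K_X),\quad \cB=\Phi(K_Y).
\]
The complex $K_X$ lies in degrees $\geq0$, and $\mathcal H^0(K_X)=\omega_\tX$. The $i$-th cohomology of the derived fibre of $\cA$ at $x$ is $H^{a-i}(\tX,P_x^{-1})^\vee$. So $\cA$ is locally a complex of free modules in degrees $[0,a]$, and likewise $\cB$ in degrees $[0,b]$.

We have $\mathcal H^0(K_X*K_Y)=f_*(\omega_\tX\boxtimes\omega_\tY)$, and this is the lowest cohomology sheaf. Lemma \ref{lem:pull} and the trace map of Grothendieck duality give
\[
\OO_A(\Theta)\to\omega_\Theta\xrightarrow{\ f^*\ }K_X*K_Y\xrightarrow{\ \operatorname{Tr}\ }\omega_\Theta .
\]
Applying $\Phi$, we obtain
\[
\eta:L\to\cA\otimes\cB,\qquad \epsilon:\cA\otimes\cB\to\Phi(\omega_\Theta).
\]
Since $\Phi(\omega_\Theta)|_U=L|_U$, these induce maps
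\[
\beta:\cB^\vee\otimes L\to\cA\ \text{ on }\hat A,\qquad
\alpha:\cA\to\cB^\vee\otimes L\ \text{ on }U .
\]

\begin{proposition}\label{prop:iso}
The map $\beta$ is an isomorphism over $U$.
\end{proposition}

\begin{proof}
Let $\xi$ be the generic point of $\hat A$ and trivialize $L_\xi$. Put
\[
H_X=\mathcal H^0(\cA)_\xi=H^0(\omega_\tX\otimes P_\xi),\qquad H_Y=\mathcal H^0(\cB)_\xi=H^0(\omega_\tY\otimes P_\xi).
\]
At $\xi$, the map $\epsilon$ gives a pairing between these $k(\xi)$-vector spaces, and $\eta$ is an element of $H_X\otimes H_Y$. This element is nonzero by Lemma \ref{lem:pull}. Write $\eta=\sum_js_j\otimes t_j$ with the $s_j$ linearly independent and the $t_j$ linearly independent. Let $S_X\subseteq H_X$ and $S_Y\subseteq H_Y$ be their spans. These are the smallest subspaces with $\eta\in S_X\otimes S_Y$.

\textbf{Step 1.} There is $\lambda\in k$ with $\beta\alpha=\lambda\cdot\id$ and $\alpha\beta=\lambda\cdot\id$ over $U$.

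The complex $\cA^\vee\otimes\cA$ is locally a complex of free modules in degrees $\geq-a$. Its local cohomology at $0$ therefore vanishes in degrees below $g-a=b+1\geq2$. So every endomorphism of $\cA|_U$ extends to $\hat A$. By Mukai's equivalence and duality,
\[
\End(\cA)\simeq\End_{\OO_A}(\OO_\tX)=k .
\]
The last equality holds because $\OO_\tX$ is torsion-free of rank one on $X$, so that an endomorphism is multiplication by the image of $1$. The same argument applies to $\cB$. Hence $\beta\alpha$ and $\alpha\beta$ are scalars. They agree, as one sees from $\beta\alpha\beta$, since $\beta_\xi\neq0$.

It remains to prove $\lambda\neq0$. For $s\in H_X$ we have
\begin{equation}\label{eq:lambda}
\lambda s=\sum_j\epsilon(s,t_j)\,s_j .
\end{equation}
Taking traces gives $\lambda\cdot\dim H_X=\epsilon(\eta)=\deg f$ in $k$. This settles the case $p=0$. From now on let $p>0$.

\textbf{Step 2.} There is a nonzero Cartier submodule $M_X\subseteq\omega_\tX$ such that $E_\infty(M_X)$ is torsion-free and the map
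\[
H_X^\vee=E(\omega_\tX)_\xi\to E_\infty(M_X)_\xi
\]
factors through $S_X^\vee$. The same holds for $Y$.

The Cartier operators induce maps $\kappa_X:V^*H_X\to H_X$ and $\kappa_Y:V^*H_Y\to H_Y$. The Cartier operator of $\tX\times\tY$ is the exterior product of those of the factors. So Lemma \ref{lem:pull} gives
\[
(\kappa_X\otimes\kappa_Y)(V^*\eta)=\rho\cdot\eta ,
\]
where $\rho\neq0$ by Lemma \ref{lem:pure}. By minimality, $S_X\subseteq\kappa_X(V^*S_X)$. Comparing dimensions, $\kappa_X$ maps $V^*S_X$ isomorphically onto $S_X$.

Let $N$ be the torsion-free quotient of $E(\omega_\tX)$ with generic fibre $S_X^\vee$. The composition $E(\omega_\tX)\to V^*E(\omega_\tX)\to V^*N$ factors through $N$ at $\xi$, hence everywhere because $V^*N$ is torsion-free. So $N$ is a quotient $V$-module, and $N\to V^*N$ is injective. The colimit $\varinjlim V^{e*}N$ is nonzero and torsion-free, and (E2) provides $M_X$.

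\textbf{Step 3.} The pairing $\epsilon$ is nonzero on $S_X\otimes S_Y$.

Consider the Cartier module $M=m_*(M_X\boxtimes M_Y)$ and its image $\cJ\subseteq\omega_\Theta$ under the trace. The sheaves $M_X$ and $M_Y$ agree with $\omega_\tX$ and $\omega_\tY$ at the generic points of $X$ and $Y$. Hence $\cJ\neq0$. By (E1), $E_\infty(\cJ)$ injects into $E_\infty(M)$. So Proposition \ref{prop:sub}(2) yields a point $y\in\hat A$ of codimension $\leq1$ at which
\begin{equation}\label{eq:nonzero}
E(\omega_\Theta)\to E_\infty(M)
\end{equation}
is nonzero.

The trace on $M$ factors as $M\to M_X*M_Y\to K_X*K_Y\to\omega_\Theta$. We apply $\mathcal H^0(\Phi(-)^\vee)$. Since $\Phi(M_X)^\vee$ and $\Phi(M_Y)^\vee$ lie in degrees $\leq0$, we obtain maps
\[
E(\omega_\Theta)\to E(M_X)\otimes E(M_Y)\to E(M),
\]
with the ordinary tensor product of sheaves in the middle. The second is a map of $V$-modules. Thus (\ref{eq:nonzero}) factors through a map
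\[
\psi:E(\omega_\Theta)\to E_\infty(M_X)\otimes E_\infty(M_Y),
\]
and $\psi_y\neq0$. The ring $\OO_{\hat A,y}$ is a field or a discrete valuation ring. By step 2 both factors of the target are flat over it, so the target is torsion-free at $y$. Therefore $\psi_\xi\neq0$.

On the other hand, $\psi_\xi$ is the image of $\epsilon\in H_X^\vee\otimes H_Y^\vee$ under a map which, by step 2, factors through $S_X^\vee\otimes S_Y^\vee$. This proves step 3.

The $s_j$ are linearly independent, so step 3 and (\ref{eq:lambda}) show $\lambda\neq0$.
\end{proof}

Next we determine what happens at the origin.

\begin{proposition}\label{prop:cone}
There is an exact triangle
\[
\cB^\vee\otimes L\xrightarrow{\ \beta\ }\cA\to k(0)[-a]
\]
whose second map is nonzero.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:iso}, the cone of $\beta$ is supported at $0$. Let $(R,\mathfrak m)$ be the local ring of $\hat A$ at $0$. Represent $\cA$ and $\cB$ over $R$ by minimal free complexes $A^0\to\dots\to A^a$ and $B^0\to\dots\to B^b$. Then $\eta$ is an element of $A^0\otimes B^0$, and the cone is
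\begin{equation}\label{eq:cone}
0\to(B^b)^\vee\to\dots\to(B^0)^\vee\xrightarrow{\ \eta\ }A^0\to\dots\to A^a\to0 .
\end{equation}
This complex has length $a+b+1=g$, and its cohomology has finite length. By the acyclicity lemma, it resolves $\mathcal H^a(\cA)_0$. The section of $\OO_A(\Theta)$ maps to zero in $\omega_\Theta$, so $\eta\equiv0$ modulo $\mathfrak m$. The resolution is therefore minimal.

The rank of $A^a$ is $h^0(\OO_\tX)=1$, so $\mathcal H^a(\cA)_0=R/J$ for an $\mathfrak m$-primary ideal $J$. We must show $J=\mathfrak m$. After any base change, the kernel of $(A^a)^\vee\to(A^{a-1})^\vee$ is the module of sections of $\cP^{-1}$ on $\tX$. So for an ideal $J'\subseteq\mathfrak m$, the section $1$ of $\OO_\tX$ extends over $R/J'$ if and only if $J\subseteq J'$. In other words, $R/J$ is the local ring at $0$ of the group scheme $\ker(\hat A\to\Pic_\tX)$. A finite connected group scheme over $k$ is a complete intersection \cite[11.4 and 14.4]{W}. Hence (\ref{eq:cone}) is isomorphic to the Koszul complex on generators of $J$. In particular, $\eta\equiv0$ modulo $J$.

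If $J\neq\mathfrak m$, choose a surjection $R/J\to k[t]/(t^2)$. It defines a nontrivial first order deformation $P$ of $\OO_A$. The vanishing of $\eta$ modulo $J$ says that the composition
\[
H^0(\OO_A(\Theta)\otimes P)\to H^0(\omega_\Theta\otimes P)\to H^0\bigl(f_*(\omega_\tX\boxtimes\omega_\tY)\otimes P\bigr)
\]
is zero. The second map is injective by Lemma \ref{lem:pull}. By (\ref{eq:res}), we get $H^0(P)=H^0(\OO_A(\Theta)\otimes P)$, and the latter has dimension two over $k$. So the section $1$ of $\OO_A$ lifts to $P$, and $P$ is trivial. This contradiction shows $J=\mathfrak m$. The second map of the triangle is nonzero because it is surjective on $\mathcal H^a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\cR=([-1]_*\OO_\tY)*\OO_A(\Theta)$. Its derived fibre at $x$ is $R\Gamma(\tY,\OO(\Theta)\otimes P_x)$, so it is locally a complex of free modules in degrees $[0,b]$. By duality, $\cB^\vee\simeq\Phi([-1]_*\OO_\tY)[b]$, and so $\cB^\vee\otimes L\simeq\Phi(\cR)[b]$. Applying $\Phi^{-1}$ to Proposition \ref{prop:cone} gives a triangle
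\[
\cR[b]\to\OO_\tX^\vee[b+1]\to\OO_A[b+1].
\]
After shifting and dualizing, this becomes
\[
\cR^\vee\to\OO_A\to\OO_\tX .
\]
The second map is nonzero, hence a multiple of the natural one. It is surjective because $\mathcal H^1(\cR^\vee)=0$. Thus $\tX=X$ and
\begin{equation}\label{eq:ideal}
\cR^\vee\simeq\cI_X .
\end{equation}
In particular, $\OO_X$ has projective dimension at most $b+1$, which is the codimension of $X$. So $X$ is normal and Cohen--Macaulay. By symmetry the same holds for $Y$, which proves (1).

The equation of $\Theta$, pulled back to $Y\times A$, defines a map $\OO_A\to\cR$. Its fibre at $x$ is the restriction map
\begin{equation}\label{eq:restr}
H^0(A,\OO_A(\Theta)\otimes P_x)\to H^0(Y,\OO_Y(\Theta)\otimes P_x),
\end{equation}
which vanishes exactly when $x+Y\subseteq\Theta$. Its dual $\cI_X\to\OO_A$ is thus nonzero. It is a multiple of the inclusion, as $X$ has codimension at least two. This shows $X=\{x\mid x+Y\subseteq\Theta\}$. Moreover, (\ref{eq:ideal}) gives
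\[
H^i(Y,\OO_Y(\Theta)\otimes P_x)\simeq\Tor_i(\cI_X,k(x))^\vee .
\]
For $x\notin X$, it follows that (\ref{eq:restr}) is bijective and that $\cI_Y(\Theta)\otimes P_x$ has no cohomology at all. For every $x$, it has none in degrees above $b+1$. Since $X$ has codimension $b+1$, $\cI_Y(\Theta)$ is a GV-sheaf. By symmetry, (2) follows.

For (3) we use the Chern character argument of \cite[Sec.\ 6]{PP}. The definition of $\cP$ gives $\cR\simeq\Phi(\OO_Y(\Theta))\otimes\OO_A(\Theta)$, so $\cI_X(\Theta)\simeq\Phi(\OO_Y(\Theta))^\vee$. By Grothendieck--Riemann--Roch, $\operatorname{ch}_{b+1}$ of the right hand side is, up to sign, the cohomological Fourier transform of $\operatorname{ch}_{g-b-1}(\OO_Y(\Theta))$. This class is zero because $Y$ has codimension $g-b$. Hence
\[
0=\operatorname{ch}_{b+1}(\cI_X(\Theta))=\frac{[\Theta]^{b+1}}{(b+1)!}-[X].
\]
The class of $Y$ is obtained by symmetry. The Pontryagin product of the two classes is $\binom{g-1}{a}[\Theta]$, which gives the degree of $f$.
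\end{proof}

\section{Separability and the proof of Theorem \ref{thm:curve}}
We identify all tangent spaces of $A$ with $\Lie(A)$ by translation. The following fact will be used twice:
\begin{equation}\label{eq:novector}
\text{no nonzero }u\in\Lie(A)\text{ is tangent to }\Theta\text{ at its general point.}
\end{equation}
Indeed, $\Theta$ is reduced, so such a vector field would preserve its ideal. Then $u$ would be tangent to the kernel of the polarization $A\to\hat A$, which is trivial.

\begin{proof}[Proof of Proposition \ref{prop:sep}]
Suppose that the addition map is inseparable. Then $T_{X,x}\cap T_{Y,y}\neq0$ for general $(x,y)$. Note also that $T_{X,x}+T_{Y,y}\subseteq T_{\Theta,x+y}$.

\textbf{Case 1:} $X$ is a curve.

Fix a general $x_0\in X$. The line $T_{X,x_0}$ lies in $T_{Y,y}$ for general $y$, hence in $T_{\Theta,x+y}$ for general $(x,y)$. This contradicts (\ref{eq:novector}).

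\textbf{Case 2:} the Gauss map is dominant.

The pairs $(x,H)$, where $x$ is a smooth point of $X$ and $H\supseteq T_{X,x}$ is a hyperplane, form a variety of dimension $g-1$. So a general $H\in\CP^{g-1}$ contains $T_{X,x}$ for only finitely many smooth points $x$. The same holds for $Y$. Now consider the triples $(x,y,H)$ with $(x,y)$ general and $H\supseteq T_{X,x}+T_{Y,y}$. They form an irreducible variety of dimension at least $g$, since $\dim(T_{X,x}+T_{Y,y})\leq g-2$. It contains the triples $(x,y,T_{\Theta,x+y})$, so it dominates $\CP^{g-1}$. Its general fibre over $\CP^{g-1}$ is then infinite, which is a contradiction.

\textbf{Case 3:} $\dim_k\Hom(\alpha_p,A)\leq1$.

We show that the Gauss map is dominant. Let $\partial_1,\dots,\partial_g$ be a basis of $\Lie(A)$, let $\vartheta$ be an equation of $\Theta$ at its generic point, and put $z_i=(\partial_i\vartheta)|_\Theta$. These functions are nonzero by (\ref{eq:novector}). Let $K\subseteq k(\Theta)$ be the field generated over $k$ by their ratios. A vector $u=\sum u_i\partial_i\in\Lie(A)\otimes K$ with $\sum u_iz_i=0$ defines a derivation of $k(\Theta)$. Let $\mathfrak g$ be the $K$-space of those $u$ for which this derivation kills $K$.

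Suppose that the Gauss map is not dominant. Choose a nonzero form $Q$ of minimal degree $d$ with $Q(z)=0$. It is not a $p$-th power. So its partial derivatives $Q_i$ are not all zero, and by minimality
\[
u=z_1^{1-d}\sum_iQ_i(z)\,\partial_i
\]
is a nonzero element of $\Lie(A)\otimes K$. Euler's formula gives $\sum u_iz_i=0$. Write $Q(\partial_1\vartheta,\dots,\partial_g\vartheta)=h\vartheta$. Applying $\partial_j$ and restricting to $\Theta$, we get $u(z_j)=z_1^{1-d}h\,z_j$ for all $j$. So $u$ kills $K$, and $\mathfrak g\neq0$.

Any $u\in\mathfrak g$ kills its own coefficients. Its $p$-th power as a derivation is therefore given by $u^{[p]}=\sum u_i^p\partial_i^p$, and so $u^{[p]}\in\mathfrak g$. By the structure of $p$-linear maps \cite[p.\ 143]{Mu}, $\mathfrak g\otimes\overline K$ contains a nonzero $u$ with $u^{[p]}=u$ or $u^{[p]}=0$. In $\Lie(A)\otimes\overline K$, all solutions of the first equation lie in $\Lie(A)$. The solutions of the second form a subspace defined over $k$, of dimension $\dim_k\Hom(\alpha_p,A)\leq1$. In both cases $u$ is a multiple of a vector in $\Lie(A)$, which contradicts (\ref{eq:novector}).
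\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
By Lemma \ref{lem:sum}(2), $\dim Y=g-2\geq1$. By Proposition \ref{prop:sep}(1), Theorem \ref{thm:main} applies. So $C$ is normal, hence smooth, and its class is $[\Theta]^{g-1}/(g-1)!$. Matsusaka's criterion \cite{Ma}, which is valid in every characteristic (see also \cite{Co}), states that for a curve of this class the induced map $J(C)\to A$ is an isomorphism of ppavs.

Thus $C$ is a translate of $W_1(C)$, and $\Theta$ is a translate of $W_{g-1}(C)$. By Theorem \ref{thm:main}(2), $Y=\{y\mid C+y\subseteq\Theta\}$. This set contains a translate of $W_{g-2}(C)$. Both are irreducible of dimension $g-2$, so they coincide.
\end{proof}

\section{Dominations by products}
We first treat products in which only one factor is a curve. The reduction to Theorem \ref{thm:curve} follows \cite[Sec.\ 6]{S1}, with the rigidity lemma in place of resolution of singularities.

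\begin{corollary}\label{cor:product}
Let $C$ be a smooth projective curve and $Z$ any variety. Suppose that there is a dominant rational map $\varphi:C\times Z\dashrightarrow\Theta$ which does not factor through $Z$. Then $(A,\Theta)$ is the Jacobian of a smooth curve dominated by $C$.
\end{corollary}

\begin{proof}
Replace $Z$ by its smooth locus. A rational map from a smooth variety to an abelian variety is a morphism, so $\varphi$ is defined everywhere. Fix $z_0\in Z$ and put $\varphi_1(c)=\varphi(c,z_0)$. The map $\varphi(c,z)-\varphi_1(c)$ contracts $C\times z_0$. By the rigidity lemma \cite[p.\ 43]{Mu}, it equals $\varphi_2(z)$ for a morphism $\varphi_2:Z\to A$. By assumption $\varphi_1$ is nonconstant. So Theorem \ref{thm:curve} applies to $\Theta=\varphi_1(C)+\overline{\varphi_2(Z)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:DPC}]
The theta divisor of $J(C)$ is dominated by $C^{g-1}$. Conversely, a dominant rational map from a product of curves to $\Theta$ depends on at least one factor, and Corollary \ref{cor:product} applies. Finally, the ppavs with irreducible theta divisor form a nonempty open subset of the moduli space, of dimension $g(g+1)/2$. For $g\geq4$ this exceeds the dimension $3g-3$ of the Jacobian locus.
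\end{proof}

\end{document}
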